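\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sm}{\backslash}

\newtheorem{Th}{Theorem}[section]
\newtheorem{cor}[Th]{Corollary}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{prop}[Th]{Proposition}
\newtheorem{remark}[Th]{Remark}
\newenvironment{proof}{\noindent{\it Proof.\ \ }}{\hfill$\bigcirc$\par\medskip}

\begin{document}

\title{An elementary proof of non-vanishing for relative Poincar\'e series
on the complex hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A hyperbolic element $\g_0$ of a discrete group $\G\subset SU(2,1)$ gives rise
to relative Poincar\'e series $\Theta_{\g_0,l,k}$ of weight $6k$. For smooth
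compact quotients, Foth deduced their non-vanishing for large $k$ from
semi-classical asymptotics for Bohr-Sommerfeld tori.

We give a direct proof: at a generic point, one term of the series outweighs
all the others together. The proof applies to every discrete $\G$ and is
uniform for bounded $l/k$. It also gives the exact answer for non-primitive
$\g_0$, where a congruence condition on $k+l$ can be necessary.
\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

Let $\G$ be a discrete subgroup of $SU(2,1)$, the group of unimodular matrices
preserving the form $\la w,w'\ra=w_1\bar w'_1+w_2\bar w'_2-w_3\bar w'_3$.
It acts on the unit ball $B^2\subset\C^2$, and $J(\g,z)$ denotes the Jacobi
matrix of this action. For $z\in B^2$ put $\hat z=(z_1,z_2,1)$.

An element $\g_0\in\G$ is {\bf hyperbolic} if, after multiplication by a cube
root of unity, it has eigenvalues $1,\lambda,\lambda^{-1}$ with $\lambda\in\R$,
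$|\lambda|>1$. Let $v,X,Y$ be corresponding eigenvectors, and let $\G_0$ be the
group generated by $\g_0$. For integers $k\ge1$, $l\ge0$ the
{\bf relative Poincar\'e series} of $\g_0$ is
\begin{equation}
\Theta_{\g_0,l,k}(z)=\sum_{\g\in\G_0\sm\G}
q_{l,k}(\widehat{\g z})\,(\det J(\g,z))^{2k},
\label{series}
\end{equation}
where
$$
q_{l,k}(w)=\frac{\la w,v\ra^{2l}}{(\la w,X\ra\la w,Y\ra)^{3k+l}}.
$$
These series are due to Foth and Katok \cite{FK} for $l=0$ and to Foth
\cite{F} for $l\ge1$. We call $\g_0$ {\bf primitive} if it is not a proper
power in $\G$ modulo scalar matrices. We say that $\G$ {\bf acts freely} if
its only elements with a fixed point in $B^2$ are scalar.

\subsection{Non-vanishing and quantization}

The main result of \cite{F} is that $\Theta_{\g_0,l,k}\not\equiv0$ for large
$k$, when $\G$ is cocompact and acts freely. There the series is identified
with an integral of coherent states over a Bohr-Sommerfeld torus, and the
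conclusion is drawn from the microlocal theory of Borthwick, Paul and Uribe
\cite{BPU}. Ioos, Lu, Ma and Marinescu \cite{ILMM} treat quotients of finite
volume, using Bergman kernel estimates and the asymptotics of isotropic states
from \cite{I}. For $l=0$ and primitive $\g_0$ with real fixed points, Barron
\cite{B} finds the asymptotics of the norm, in any dimension, by the Laplace
method. All these arguments go through the $L^2$-norm of the series.

\subsection{Comments on the result and its proof}

We attach to $\g_0$ a positive integer $d$, which equals $1$ when $\G$ acts
freely and $\g_0$ is primitive. Theorem \ref{main} says that for every $C>0$,
all sufficiently large $k$ and all $0\le l\le Ck$,
$$
\Theta_{\g_0,l,k}\not\equiv0\quad\Longleftrightarrow\quad d\mid k+l .
$$
This covers fixed $l$, and also a fixed ratio $l/k$, which corresponds to a
fixed torus. Foth's theorem is Corollary \ref{foth}. Primitivity is not
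mentioned in the arXiv version of \cite{F}, but some such hypothesis has to be
understood: the Appendix gives a cocompact group acting freely and a
hyperbolic element with $d>1$.

The proof has three steps: 1) we write the series as $\sum a_\g^k u_\g^l$ with
$\sum|a_\g|<\infty$ and $|u_\g|<1$; 2) after proportional terms are collected,
different terms have different poles, hence different absolute values at a
generic point; 3) at that point the largest term dominates as $k\to\infty$.
Beyond the mean value inequality, the only analytic tools are the identity
theorem and dominated convergence. We do not obtain norm asymptotics or an
explicit bound for $k$.

Isolating one term of a Poincar\'e series of high weight is a classical idea,
used to embed compact quotients in projective space \cite[Ch.~IX]{S}.
Kowalski, Saha and Tsimerman \cite{KST} apply dominated convergence in the
weight to classical and Siegel Poincar\'e series. A main term is also compared
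with the rest of the series in Mui\'c's integral criterion (see \cite{Z}) and,
over function fields, in \cite{BP}. What we add is step 2), which makes it
unnecessary to locate the main term or to estimate its size.

\section{Preliminaries}

\subsection{The complex hyperbolic plane}

A vector $w\in\C^3$ is {\it negative} if $\la w,w\ra<0$, that is, if it is a
non-zero multiple of some $\hat z$, $z\in B^2$. The action of $SU(2,1)$ on the
ball satisfies
\begin{equation}
\g\hat z=(\g\hat z)_3\,\widehat{\g z},\qquad
\det J(\g,z)=(\g\hat z)_3^{-3}.
\label{jac}
\end{equation}

Since $\g_0$ preserves the form, $X$ and $Y$ are null and orthogonal to $v$.
They represent the endpoints of a geodesic, the {\it axis} of $\g_0$.
Rescaling the eigenvectors multiplies (\ref{series}) by a non-zero constant,
so we may assume $\la v,v\ra=1$ and $\la X,Y\ra=-2$. We use the linear
coordinates
$$
p=\la w,v\ra,\qquad x=\la w,X\ra,\qquad y=\la w,Y\ra
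$$
on $\C^3$. Then $w=pv-\frac y2X-\frac x2Y$ and
$\la w,w\ra=|p|^2-{\rm Re}(x\bar y)$. In particular,
\begin{equation}
|p|^2<|xy|\quad\mbox{for negative } w.
\label{neg}
\end{equation}
Up to a cube root of unity, $\g_0$ acts by
$(p,x,y)\mapsto(p,\lambda^{-1}x,\lambda y)$.

\subsection{Poincar\'e's estimate}

We recall a classical fact together with its proof.

\begin{lem}
For every compact $K\subset B^2$,
$$
\sum_{\g\in\G}\ \sup_{z\in K}|\det J(\g,z)|^2<\infty .
$$
\label{poincare}
\end{lem}
\begin{proof}
Let $U\subset B^2$ be a compact neighbourhood of $K$. By the mean value
inequality the term of $\g$ is at most
$c\int_U|\det J(\g,z)|^2=c\,{\rm vol}(\g U)$, where the volume is Euclidean
and $c$ does not depend on $\g$. As $\G$ is discrete, the number $N$ of
elements $\g$ with $\g U\cap U\ne\emptyset$ is finite. A point lies in $\g U$
for at most $N$ elements $\g$, so the sum is at most $cN\,{\rm vol}(B^2)$.
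\end{proof}

\section{The relative Poincar\'e series of a hyperbolic element}

Consider the $\g_0$-invariant functions
$$
a=\frac1{(xy)^3},\qquad u=\frac{p^2}{xy}.
$$
By (\ref{neg}) they are holomorphic on the set of negative vectors, and
$|u|<1$ there. The function $q_{l,k}=a^ku^l$ is homogeneous of degree $-6k$,
so (\ref{jac}) turns (\ref{series}) into
\begin{equation}
\Theta_{\g_0,l,k}(z)=\sum_{\g\in\G_0\sm\G}(a^ku^l)(\g\hat z).
\label{power}
\end{equation}

\begin{prop}
For every negative $w$ we have $\sum_{\g\in\G_0\sm\G}|a(\g w)|<\infty$.
The series (\ref{power}) converges absolutely and locally uniformly for all
$k\ge1$, $l\ge0$.
\label{conv}
\end{prop}
\begin{proof}
Given a negative $w$, choose $m\in\Z$ so that $1\le|x/y|\le\lambda^2$ at
$w'=\g_0^mw$. By (\ref{neg}), each of $|p|^2,|x|^2,|y|^2$ is at most
$\lambda^2|xy|$ at $w'$. Since $w'_3$ is a fixed linear combination of these
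coordinates,
$$
|a(w)|=|a(w')|\le c\,|w'_3|^{-6}
$$
with $c$ independent of $w$. Taking $w=\g\hat z$ and using (\ref{jac}), we get
$$
|a(\g\hat z)|\le c\sum_{g\in\G_0\g}|\det J(g,z)|^2 .
$$
By Lemma \ref{poincare}, $\sum_{\g\in\G_0\sm\G}\sup_{z\in K}|a(\g\hat z)|<\infty$
for compact $K\subset B^2$. Both claims follow, because $a$ is homogeneous and
$|u|<1$.
\end{proof}

Next we collect proportional terms. Let $H\subset\G$ be the stabilizer of the
axis. Equivalently, $H$ consists of the elements that permute the lines
$\C X,\C Y$, or the planes $\{x=0\},\{y=0\}$ orthogonal to them.

For $h\in H$ we have $hv=\tau v$ with $|\tau|=1$. In the basis $X,Y$ of
$v^\perp$ the matrix of $h$ is diagonal or antidiagonal, with determinant
$\tau^{-1}$. So $h$ multiplies $p$ by $\tau$ and $xy$ by $\pm\tau^{-1}$, the
sign being $+$ in the diagonal case. Therefore
$$
a\circ h=\chi(h)\,a,\qquad u\circ h=\chi(h)\,u,\qquad \chi(h)=\pm\tau^3,
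$$
and $\chi$ is a unitary character of $H$, trivial on $\G_0$. Since $|a|$ is
positive and $H$-invariant, Proposition \ref{conv} forces $[H:\G_0]<\infty$.
Hence $\chi$ has finite order, which we denote by $d$.

\begin{prop}
If $d\nmid k+l$, then $\Theta_{\g_0,l,k}\equiv0$. If $d\mid k+l$, then
$$
\Theta_{\g_0,l,k}(z)=[H:\G_0]\sum_{\g\in H\sm\G}(a^ku^l)(\g\hat z).
$$
\label{collect}
\end{prop}
\begin{proof}
The terms of (\ref{power}) belonging to a coset $H\g$ add up to
$(a^ku^l)(\g\hat z)$ times $\sum_{h\in\G_0\sm H}\chi(h)^{k+l}$. The last sum
is $[H:\G_0]$ if $\chi^{k+l}$ is trivial, and $0$ otherwise.
\end{proof}

\section{The dominant term}

For real $t\ge0$ define the $H$-invariant function
$$
F_t=|a|\,|u|^t=\frac{|p|^{2t}}{|xy|^{3+t}},
\qquad\mbox{so that}\qquad |a^ku^l|=(F_{l/k})^k .
$$

\begin{prop}
For each $t\ge0$ there is a negative vector $w$ such that $p(\g w)\ne0$ for
all $\g\in\G$ and the numbers $F_t(\g w)$, $\g\in H\sm\G$, are pairwise
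distinct.
\label{generic}
\end{prop}
\begin{proof}
Let $D=\{xy=0\}\subset\C^3$ and suppose $H\g\ne H\g'$. Then one of the two
planes of $\g^{-1}D$ is not contained in $\g'^{-1}D$. Take a point of this
plane outside $\g'^{-1}D$ at which $p\circ\g\ne0$. As we approach it,
$F_t\circ\g$ tends to infinity while $F_t\circ\g'$ stays bounded.

Thus $F_t\circ\g-F_t\circ\g'$ is a non-zero real-analytic function on the
complement of finitely many complex planes in $\C^3$. This complement is
connected, so the zero set of the function has measure zero. As $\G$ is
countable, these zero sets and the planes $\{p\circ\g=0\}$ cannot cover the
open set of negative vectors.
\end{proof}

\begin{Th}
Let $\G$ be a discrete subgroup of $SU(2,1)$, let $\g_0\in\G$ be hyperbolic,
and let $C>0$. There is $k_0$ such that for $k\ge k_0$ and $0\le l\le Ck$ the
series $\Theta_{\g_0,l,k}$ is not identically zero if and only if $d$ divides
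$k+l$.
\label{main}
\end{Th}
\begin{proof}
The condition is necessary by Proposition \ref{collect}. If the theorem fails,
there are therefore pairs $(l_j,k_j)$ with $k_j\to\infty$, $d\mid k_j+l_j$,
$t_j:=l_j/k_j\in[0,C]$ and $\Theta_{\g_0,l_j,k_j}\equiv0$. Passing to a
subsequence, assume $t_j\to t$.

Take $w$ from Proposition \ref{generic} for this $t$. The numbers $F_t(\g w)$,
$\g\in H\sm\G$, are positive and distinct. They are summable, because
$F_t(\g w)\le|a(\g w)|$. So one of them is strictly larger than all the others.
Replacing $w$ by a $\G$-translate, we may assume that it is $F_t(w)$.

By Proposition \ref{collect} and homogeneity,
$\sum_{\g\in H\sm\G}(a^{k_j}u^{l_j})(\g w)=0$. Dividing by the term of the
trivial coset gives
\begin{equation}
1\le\sum_{\g\in H\sm\G,\ \g\notin H}r_j(\g)^{k_j},\qquad
r_j(\g)=\frac{F_{t_j}(\g w)}{F_{t_j}(w)} .
\label{contr}
\end{equation}
Each term of this sum tends to $0$, since $r_j(\g)\to F_t(\g w)/F_t(w)<1$.
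Moreover, $|u|<1$ gives
$$
r_j(\g)\le b(\g):=\frac{|a(\g w)|}{F_C(w)},
$$
and $\sum b(\g)<\infty$ by Proposition \ref{conv}. For all but finitely many
cosets $b(\g)\le1$, and then $r_j(\g)^{k_j}\le b(\g)$ for every $j$. By
dominated convergence the sum in (\ref{contr}) tends to $0$, a contradiction.
\end{proof}

\begin{cor}
Suppose that $\G$ acts freely and that $\g_0$ is a primitive hyperbolic
element of $\G$, or a positive power of one. Then for each $l\ge0$ we have
$\Theta_{\g_0,l,k}\not\equiv0$ for all sufficiently large $k$. For each $C>0$,
one lower bound on $k$ serves for all $0\le l\le Ck$.
\label{foth}
\end{cor}
\begin{proof}
Modulo scalars, $H$ acts freely and discretely on the axis by isometries, so
it is infinite cyclic. The primitive element $\delta$ of which $\g_0$ is a
power lies in $H$, hence generates it modulo scalars. Both $\delta$, being
hyperbolic, and the scalar matrices preserve $\C X$ and $\C Y$ and have
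$\tau^3=1$. So $\chi$ is trivial, and Theorem \ref{main} applies with $d=1$.
\end{proof}

\begin{remark}
The tori of \cite{F} can be recovered from $F_t$. If $\la w,w\ra=-1$ and
$s=|p|^2$, then $|xy|\ge{\rm Re}(x\bar y)=1+s$, so $F_t\le s^t(1+s)^{-3-t}$.
For $t=l/k>0$ the maximum of $F_t$ on $\{\la w,w\ra=-1\}$ is therefore attained
exactly where $x\bar y>0$ and $s=t/3$, and there $|u|=l/(3k+l)$. The image of
this set in $\G_0\sm B^2$ is Foth's Bohr-Sommerfeld torus.
\end{remark}

\appendix
\section*{APPENDIX}
\setcounter{section}{1}
\setcounter{Th}{0}

The following example, which is not used above, shows that Corollary \ref{foth}
does not extend to all hyperbolic elements.

\begin{prop}
There are a torsion-free discrete cocompact subgroup $\G\subset SU(2,1)$ and a
hyperbolic $\g_0\in\G$ such that $\Theta_{\g_0,l,k}\equiv0$ whenever $k+l$ is
odd.
\end{prop}
\begin{proof}
Rescaling $w_3$, realize $SU(2,1)$ as the special unitary group $G$ of
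$|w_1|^2+|w_2|^2-\sqrt2\,|w_3|^2$. Put $\mathcal O=\Z[\sqrt2,i]$ and
$\Lambda=G\cap SL(3,\mathcal O)$. The integer points of a semisimple
$\Q$-group with no non-trivial rational unipotent elements form a cocompact
lattice \cite{BHC,MT}. We apply this to the restriction of scalars from
$\Q(\sqrt2)$, whose group of real points is $G\times SU(3)$, and see that
$\Lambda$ is discrete and cocompact in $G$.

Let $\Lambda(N)$ be the kernel of reduction modulo $N\mathcal O$. By
Minkowski's lemma, an integer matrix of finite order that is congruent to $I$
modulo $4$ equals $I$. Since $\mathcal O^3\cong\Z^{12}$, the group $\Lambda(4)$
is torsion-free.

The group $\Lambda$ contains the commuting elements
$$
\rho=\begin{pmatrix}-1&0&0\\0&i&0\\0&0&i\end{pmatrix},\qquad
g_1=\begin{pmatrix}1&0&0\\0&3+2\sqrt2&4+2\sqrt2\\0&2+2\sqrt2&3+2\sqrt2\end{pmatrix},
$$
and $g_1$ is hyperbolic with $v=(1,0,0)$. Let $g$ be a positive power of $g_1$
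lying in $\Lambda(4)$, and choose $N=2^n\ge4$ with $g^8\notin\Lambda(N)$.
Squaring maps $\Lambda(2^m)$ into $\Lambda(2^{m+1})$ for $m\ge1$, so the order
of $g$ modulo $N$ is a power of $2$, hence a multiple of $16$. Let $\G$ be
generated by $\delta=\rho g$ and $\Lambda(N)$. It has finite index in $\Lambda$.

Suppose $\sigma\in\G$ has finite order, and write $\sigma\equiv\delta^j$ modulo
$N$. Then $\sigma^4\equiv g^{4j}$ modulo $N$, so $\sigma^4\in\Lambda(4)$ and
$\sigma^4=I$. Hence $g^{4j}\in\Lambda(N)$, which gives $4\mid j$. Then
$\sigma\in\Lambda(4)$, so $\sigma=I$. Thus $\G$ is torsion-free, and in
particular it acts freely.

The element $\g_0=\delta^4=g^4$ is hyperbolic. We have $\delta v=-v$, and
$\delta$ preserves $\C X$ and $\C Y$, so $\delta\in H$ and $\chi(\delta)=-1$.
Therefore $d$ is even, and Proposition \ref{collect} applies.
\end{proof}

\end{document}
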